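\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.2cm,right=2.2cm,top=3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\XX}{\mathbb X}
\newcommand{\WW}{\mathbb W}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bb}{\mathbf b}
\newcommand{\be}{\mathbf e}
\newcommand{\bff}{\mathbf f}
\newcommand{\bg}{\mathbf g}
\newcommand{\bh}{\mathbf h}
\newcommand{\bk}{\mathbf k}
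\newcommand{\bJ}{\mathbf J}
\newcommand{\bM}{\mathbf M}
\newcommand{\bH}{\mathbf H}
\newcommand{\bV}{\mathbf V}
\newcommand{\bom}{\boldsymbol\omega}
\newcommand{\bXi}{\boldsymbol\Xi}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\pt}{\partial_t}
\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\io}{\int_\Omega}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Axisymmetric Two-Phase Flows with Different Densities]{Diffuse Interface Model for Axisymmetric Two-Phase Flows with Different Densities: Global Well-Posedness in Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Diffuse interface models, Navier-Stokes/Cahn-Hilliard system, axisymmetric flows, global regularity, weak-strong uniqueness}
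\subjclass[2020]{35Q35, 35Q30, 35B65, 76D03, 76T06}

\begin{abstract}
We prove that the three-dimensional Navier-Stokes/Cahn-Hilliard system of Abels, Garcke, and Gr\"un has a unique global strong solution for all regular axisymmetric data without swirl in a periodic pipe with no-slip walls. The size of the data, the density ratio and the viscosity ratio are arbitrary, and both the logarithmic and the double obstacle potential are admitted. Moreover, every finite-energy weak solution with this symmetry is strong for positive times. The starting point is that a velocity of finite energy already makes the convective Cahn-Hilliard equation regular. We show that this regularity suffices to control the source terms which the density, the viscosity and the diffusive mass flux create on the axis. We also prove weak-strong uniqueness in general three-dimensional domains without using the strict separation property.
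\end{abstract}
\maketitle

\section{Introduction}

Bubbles, drops and jets moving along a tube are basic examples of two-phase flows, and they are often studied under the assumption of rotational symmetry. In this paper we prove global regularity of such flows for the diffuse interface model of Abels, Garcke, and Gr\"un \cite{AGGr}. In a three-dimensional domain $\Omega$ the unknowns $(\bu,p,\vp,\mu)$ satisfy
\begin{equation}\label{main}
\begin{cases}
\pt(\rho\bu)+\dv\big(\bu\otimes(\rho\bu+\bJ)\big)-\dv(2\nu(\vp)D\bu)+\nabla p=\mu\nabla\vp+\bk,\\
\dv\bu=0,\\
\pt\vp+\bu\cdot\nabla\vp=\Delta\mu,\\
\mu=-\Delta\vp+\xi-\theta_0\vp,\qquad \xi\in\partial F(\vp),
\end{cases}
\end{equation}
together with
\begin{equation}\label{bc}
\bu=\mathbf 0,\quad \partial_{\mathbf n}\vp=\partial_{\mathbf n}\mu=0\quad\text{on }\partial\Omega,\qquad (\bu,\vp)|_{t=0}=(\bu_0,\vp_0).
\end{equation}
Here $\bu$ is the volume averaged velocity, $D\bu$ its symmetric gradient, $p$ the pressure, $\vp\in[-1,1]$ the difference of the volume fractions and $\mu$ the chemical potential. The function $F$ is the convex part of the potential $\Psi(s)=F(s)-\frac{\theta_0}{2}s^2$, and $\bk$ is an axial force such as gravity or a pressure drop. If $\tilde\rho_1,\tilde\rho_2>0$ are the densities of the two fluids and $\kappa=\frac{\tilde\rho_1-\tilde\rho_2}{2}$, the density of the mixture and the diffusive mass flux are $\rho=\frac{\tilde\rho_1+\tilde\rho_2}{2}+\kappa\vp$ and $\bJ=-\kappa\nabla\mu$. Hence
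\begin{equation}\label{mass}
\pt\rho+\dv\bb=0,\qquad \bb:=\rho\bu+\bJ .
\end{equation}

Global weak solutions were constructed by Abels, Depner, and Garcke \cite{ADG}, and local strong solutions by Abels and Weber \cite{AW} and Giorgini \cite{G21,G22}. In two dimensions strong solutions are global. This is due to Giorgini \cite{G21} on the torus, to Abels, Garcke, and Giorgini \cite{AGGi} in bounded domains, and to Abels, Garcke, and Poiatti \cite{AGP} on evolving surfaces. In three dimensions weak solutions become strong after a long time \cite{AGGi}, while the known global strong solutions start near an equilibrium, see Garcke, Lv, and Wu \cite{GLW} and Jiang, Lv, and Wu \cite{JLW}. Uniqueness is also incomplete in three dimensions. It is shown in \cite{G22} for data which are strictly separated from the pure phases $\pm1$, and only for a short time. Separation is used there to control $\bJ$, and whether it persists for the logarithmic potential is a long-standing open question.

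For a single homogeneous fluid, the classical family of large regular solutions in three dimensions consists of the axisymmetric flows without swirl, see Ladyzhenskaya \cite{Lad}, Ukhovskii and Yudovich \cite{UY}, and also \cite{LMNP}. The reason is that the vorticity divided by the distance $r$ to the axis solves a transport-diffusion equation without source. Variable density or viscosity destroys this structure. They produce sources that contain $\pt\bu$ or are quadratic in $\bu$, and that carry the factor $1/r$. For the inhomogeneous Navier-Stokes equations with constant viscosity, Abidi and Zhang \cite{AZ} obtain global solutions if $(\rho_0^{-1}-1)/r$ is small, see also \cite{CFZ}. For a Navier-Stokes/Allen-Cahn system with equal densities, Xu, Zhao, and Liu \cite{XZL} construct regular axisymmetric solutions for large viscosity or small data. Our purpose is to prove the full analogue of the theorem of Ladyzhenskaya, Ukhovskii, and Yudovich for \eqref{main}, with no smallness condition, in a pipe that contains its axis. We know of no earlier result of this kind for \eqref{main}, even for equal densities.

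We follow the central idea of \cite{AGP}, which goes back to \cite{AGGi}: the bound $\bu\in L^2(0,T;H^1)$ from the energy inequality gives strong estimates for $(\vp,\mu)$ before anything more is known about $\bu$. In those papers the argument is completed by the two-dimensional Ladyzhenskaya inequality and the separation property. Neither is available on the axis, and we replace them by two new arguments. First, we show that the regularity of $(\vp,\mu)$ is enough to close a \emph{linear} differential inequality for the sum of the enstrophy and the squared $L^2$-norm of the vorticity divided by $r$. Second, we prove uniqueness by writing the troublesome part of the difference of two mass fluxes as a time derivative and absorbing it into the momentum. This requires no symmetry and no bound on $F''$.

The paper is organized as follows. Section~\ref{sec:set} contains the assumptions and some auxiliary estimates, and Section~\ref{sec:res} the results. The convective Cahn-Hilliard equation is treated in Section~\ref{sec:CH}. Section~\ref{sec:loc} deals with local existence and weak-strong uniqueness, and the global result is proved in Section~\ref{sec:glob}.

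\section{Assumptions and Functional Setting}\label{sec:set}

\subsection{Domains and Function Spaces}
Let $\T=\R/L\mathbb Z$ with $L>0$. Throughout, $\Omega$ is a bounded connected open subset of $\R^3$ or of $\R^2\times\T$ with smooth boundary. We write $(\cdot,\cdot)$ and $\norm\cdot$ for the inner product and norm of $L^2(\Omega)$, $\norm\cdot_p$ for the norm of $L^p(\Omega)$, and $\overline g$ for the mean value of $g$. Our conventions are $(\bv\otimes\bw)_{ij}=v_iw_j$ and $(\nabla\bv)_{ij}=\partial_jv_i$, and the divergence of a matrix is taken by rows.

The closures in $L^2$ and $H^1$ of the smooth, compactly supported, divergence-free fields are denoted by $\bH$ and $\bV$, and $\PP$ is the orthogonal projection onto $\bH$. On $\bV$ the norms $\norm{\nabla\bv}$ and $\norm{D\bv}$ are equivalent to the $H^1$-norm. We set $H^2_N=\{g\in H^2:\partial_{\mathbf n}g=0\}$. The inverse of the Neumann operator $-\Delta$ on functions of zero mean is $\cN$, and $\norm g_*=\norm{\nabla\cN g}$. We use the standard regularity theory for the Laplace and Stokes operators (e.g.\ \cite{Sohr}), which is local and therefore holds in both ambient spaces, and the inequality
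\begin{equation}\label{GN}
\norm g_\infty+\norm{\nabla g}_3\le C\norm g^{1/4}\norm g_{H^2}^{3/4}.
\end{equation}
For a compact interval $I$ let $\XX(I)=H^1(I;\bH)\cap L^2(I;H^2\cap\bV)\hookrightarrow C(I;\bV)$, with
\[
\norm\bu_{\XX(I)}^2=\sup_I\norm{\nabla\bu}^2+\int_I\big(\norm{\pt\bu}^2+\norm\bu_{H^2}^2\big)dt .
\]
Let $\WW(I)$ be the set of pairs $(\vp,\mu)$ with $|\vp|\le1$ and
\[
\norm{(\vp,\mu)}_{\WW(I)}^2=\operatorname*{ess\,sup}_I\big(\norm\vp_{W^{2,6}}^2+\norm\mu_{H^1}^2\big)+\int_I\big(\norm{\pt\vp}_{H^1}^2+\norm\mu_{H^3}^2\big)dt<\infty .
\]
By the Aubin-Lions lemma, bounded sets of $\XX(I)$ are precompact in $L^2(I;\bV)\cap C(I;\bH)$, and the first components of a bounded set of $\WW(I)$ are precompact in $C(I;C^1(\overline\Omega))$.

\subsection{The Potential, the Viscosity and the Force}
We assume throughout:
\begin{enumerate}[label=$(H_{\arabic*})$]
\item $\theta_0\ge0$, and $F\in C([-1,1])\cap C^1((-1,1))$ is convex with $F(0)=F'(0)=0$. We set $F=+\infty$ outside $[-1,1]$ and $\beta=\partial F$.
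\item $\nu\in C^2([-1,1])$ is positive.
\item $\bk=\gamma(\vp)G(x_3)\be_3$, where $\gamma\in C^1([-1,1])$ and $G$ is bounded and measurable.
\end{enumerate}
The logarithmic potential, $F(s)=\frac\theta2[(1+s)\ln(1+s)+(1-s)\ln(1-s)]$, and the double obstacle potential, $F=0$ on $[-1,1]$, both satisfy $(H_1)$. We write $\nu$ for $\nu(\vp)$, $\rho_*=\min\{\tilde\rho_1,\tilde\rho_2\}$, and $\bff=\mu\nabla\vp+\bk$. All constants may depend on $\Omega$ and on these structural data.

\subsection{The Stokes System with Variable Coefficients}
We use the following maximal regularity theorem, which results from \cite{dS} and \cite{PS}.

\smallskip\noindent
\textbf{(MR)} \emph{Let $X_1\hookrightarrow X$ be densely embedded Hilbert spaces and $A\in C([0,T];\mathcal L(X_1,X))$. Suppose that each $A(t)$, with domain $X_1$, is positive and self-adjoint for some inner product equivalent to that of $X$. If $1<p<\infty$ and $g\in L^p(0,T;X)$, then $w'+A(t)w=g$, $w(0)=0$ has a unique solution in $W^{1,p}(0,T;X)\cap L^p(0,T;X_1)$.}

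\begin{lemma}\label{lem:stokes}
Let $I=[s,t_1]$ and $\norm{(\vp,\mu)}_{\WW(I)}\le K$. The following hold with constants depending on $K$.
\begin{enumerate}[\rm(a)]
\item If $\bz\in\bV$ and $(2\nu D\bz,D\by)=(\bg,\by)$ for all $\by\in\bV$ at some fixed time, then $\norm\bz_{H^2}\le C\norm\bg$.
\item If $\bu\in\XX(I)$ and $\PP(\rho\pt\bu-\dv(2\nu D\bu))=\PP\bg$ with $\bg\in L^2(I;L^2)$, then
\begin{equation}\label{H1}
\ddt\io\nu|D\bu|^2dx+c_0\big(\norm{\pt\bu}^2+\norm\bu_{H^2}^2\big)\le C\norm\bg^2+C\norm{\pt\vp}_{H^1}^2\norm{\nabla\bu}^2 .
\end{equation}
\item For $\mathbf a\in L^2(I;L^\infty)$, $\bg\in L^2(I;L^2)$ and $\bu_s\in\bV$ there is a unique $\bu\in\XX(I)$ with $\bu(s)=\bu_s$ and
\[
\PP\big(\rho\pt\bu+(\mathbf a\cdot\nabla)\bu-\dv(2\nu D\bu)\big)=\PP\bg .
\]
It satisfies $\norm\bu_{\XX(I)}\le C(K,\norm{\mathbf a}_{L^2(I;L^\infty)})\big(\norm{\nabla\bu_s}+\norm\bg_{L^2(I;L^2)}\big)$.
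\end{enumerate}
\end{lemma}

\begin{proof}
(a) There is a pressure $\pi$ with $\norm{\nabla\bz}+\norm\pi\le C\norm\bg$. It satisfies
$-\Delta\bz+\nabla(\pi/\nu)=\nu^{-1}(\bg+2D\bz\nabla\nu)+\pi\nabla(\nu^{-1})$. Since $\nabla\nu$ is bounded, the classical Stokes estimate applies.

(b) Testing with $\pt\bu$, which is justified by mollification in time, gives
\[
\io\rho|\pt\bu|^2dx+\ddt\io\nu|D\bu|^2dx=(\bg,\pt\bu)+\io\pt\nu\,|D\bu|^2dx .
\]
The last term is at most $C\norm{\pt\vp}_{H^1}\norm{\nabla\bu}\norm\bu_{H^2}$, and $\norm\bu_{H^2}\le C(\norm\bg+\norm{\pt\bu})$ by (a). Young's inequality gives \eqref{H1}.

(c) The estimate follows from \eqref{H1} and Gronwall's lemma, and it is uniform if $\mathbf a$ is replaced by $\lambda\mathbf a$, $\lambda\in[0,1]$. By the method of continuity it suffices to treat $\mathbf a=\mathbf0$. Subtracting an element of $\XX(I)$ we may assume $\bu_s=\mathbf0$. The operator $B(t)\bv=\PP(\rho(t)\bv)$ is invertible on $\bH$. By (a), $A(t)=-B(t)^{-1}\PP\dv(2\nu D\,\cdot)$ with domain $H^2\cap\bV$ is positive and self-adjoint for the inner product $(\rho(t)\,\cdot,\cdot)$. It is continuous in $t$ because $\vp\in C(I;C^1(\overline\Omega))$. Thus (MR) applies.
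\end{proof}

\subsection{Some Estimates near the Axis}\label{sec:axis}
The group $O(2)$ acts on $(x_1,x_2)$. We call $\Omega\subset\R^2\times\T$ a \emph{pipe} if it is invariant under $O(2)$ and contains the axis $\{x_1=x_2=0\}$. Its cross-section may vary with $x_3$. A function $g$ or a field $\bu$ is \emph{symmetric} if $g(Qx)=g(x)$, respectively $\bu(Qx)=Q\bu(x)$, for all $Q\in O(2)$. In cylindrical coordinates $(r,\vartheta,x_3)$ this means $\bu=u_r(r,x_3)\be_r+u_3(r,x_3)\be_3$, that is, $\bu$ is axisymmetric without swirl.

Let $\Omega$ be a pipe, set $Z_\ell=\{r<\ell\}$, and fix $R>0$ with $\overline{Z_{4R}}\subset\Omega$. Fix a smooth function $0\le\chi(r)\le1$ with $\chi=1$ for $r\le R$ and $\chi=0$ for $r\ge2R$. For $0<\eps<R/2$ let $\eta_\eps(r)=\eta(r/\eps)$, where $\eta$ is smooth and nondecreasing, $\eta=0$ on $[0,1]$ and $\eta=1$ on $[2,\infty)$. Finally, let $\cL=\Delta+\frac2r\partial_r$ on $\{r>0\}$.

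\begin{lemma}\label{lem:axis}
Let $g$ be a symmetric function.
\begin{enumerate}[\rm(a)]
\item If $g\in H^1(\Omega)$, then $\norm{r^{1/4}g}_4^2\le C\norm g\norm g_{H^1}$.
\item If $g\in H^1(\Omega)$ vanishes outside $Z_{2R}$, then
\[
\norm{g/r}_{3/2}\le C\norm{\nabla g},\qquad\io\frac{g^2}r\,dx\le2\norm g\norm{\nabla g},\qquad\norm g^2\le\norm{rg}\norm{\nabla g}.
\]
\item If $g\in H^1(Z_{3R})$, then
\[
-\langle\cL g,\eta_\eps\chi^2g\rangle\ge\frac12\io\eta_\eps\chi^2|\nabla g|^2dx-C\int_{Z_{2R}\setminus Z_R}g^2dx-C\int_{Z_{2\eps}}|\nabla g|^2dx .
\]
\item If $g\in H^1(\Omega)$ vanishes outside $Z_{2R}\setminus Z_\eps$ and $\bv\in\bH$ is symmetric, then $\big|\io g\,v_r/r\,dx\big|\le\norm\bv\norm{\partial_3g}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By density and averaging over $O(2)$ we may assume that $g$ and $\bv$ are smooth.

(a) For $(1-\chi)g$ this is the planar Ladyzhenskaya inequality on the meridian section. For $h=\chi g$ we have
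\[
\iint r^2h^4\,dr\,dx_3\le\int\sup_r\,(rh^2)\,dx_3\;\int r\sup_{x_3}h^2\,dr .
\]
Since $rh^2\le2\int_0^\infty|h\,\partial_rh|\,r'dr'$ and $h^2\le\int_\T(L^{-1}h^2+2|h\,\partial_3h|)\,dx_3$, both factors are at most $C\norm h\norm h_{H^1}$.

(b) Apply H\"older's inequality to $\int_0^\infty|g|^pr^kdr=-\frac p{k+1}\int_0^\infty|g|^{p-2}g\,\partial_rg\,r^{k+1}dr$ with $(p,k)=(\frac32,-\frac12)$, $(2,0)$ and $(2,1)$.

(c) With $\zeta=\eta_\eps\chi^2$, integration by parts gives
\[
-\langle\cL g,\zeta g\rangle=\io\zeta|\nabla g|^2dx+\io(\eta_\eps'+2\eta_\eps\chi\chi')\Big(g\,\partial_rg+\frac{g^2}r\Big)dx .
\]
We have $g\,\partial_rg+g^2/r\ge-\frac r4|\partial_rg|^2$ and $0\le r\eta_\eps'\le C\mathbf 1_{Z_{2\eps}}$. The term with $\chi'$ is handled by Young's inequality.

(d) Let $S=r^{-2}\int_0^rv_3(r',x_3)\,r'dr'$. Since $\dv\bv=0$, we have $\partial_3S=-v_r/r$, so the integral equals $\io S\,\partial_3g\,dx$. Hardy's inequality in the variable $r^2$ gives $\norm S_{L^2(Z_{2R})}\le\norm{v_3}$.
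\end{proof}

For a symmetric divergence-free field $\bu$ we write
\[
\bom=\curl\bu=\omega\,\be_\vartheta,\qquad \omega=\partial_3u_r-\partial_ru_3,\qquad q=\frac\omega r,\qquad U=\frac{u_r}r .
\]
Then $U=\be_\vartheta\cdot(\nabla\bu)\be_\vartheta$ and $q=-\be_r\cdot(\nabla\bom)\be_\vartheta$, and $\partial_rg/r=\be_\vartheta\cdot(\nabla^2g)\be_\vartheta$ for symmetric $g$. The frame does not depend on $r$ and $x_3$. Therefore, for $r>0$,
\begin{equation}\label{point}
\begin{gathered}
|U|\le|\nabla\bu|,\quad|\nabla U|\le|\nabla^2\bu|,\quad|q|\le|\nabla\bom|,\quad|\nabla q|\le|\nabla^2\bom|,\\
|\partial_rg|/r\le|\nabla^2g|,\quad|\nabla\omega|\le|\nabla\bom|\le C(|q|+r|\nabla q|).
\end{gathered}
\end{equation}
A line is removable for $H^1$ in three dimensions, so these inequalities yield $H^1$-regularity across the axis. The next lemma is a local variant of the known bound of $\nabla(u_r/r)$ by $\omega/r$, cf.\ \cite{HLL,MZ}.

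\begin{lemma}\label{lem:key}
Every symmetric $\bu\in H^2\cap\bV$ satisfies $\norm{\chi r^{-1}\nabla\bu}_{3/2}\le C(\norm{\nabla\bu}+\norm{\chi q})$.
\end{lemma}

\begin{proof}
The definitions and $\dv\bu=0$ give
\[
\partial_ru_r=U+r\partial_rU,\quad\partial_3u_r=r\partial_3U,\quad\partial_ru_3=r(\partial_3U-q),\quad\partial_3u_3=-2U-r\partial_rU .
\]
Hence $|\nabla\bu|/r\le C(|U|/r+|\nabla U|+|q|)$, and the last two identities imply $\cL U=\partial_3q$. We test this equation with $\eta_\eps\chi^2U$, use Lemma~\ref{lem:axis}(c), and let $\eps\to0$. This gives $\norm{\chi\nabla U}\le C(\norm{\chi q}+\norm U)$. It remains to apply the first inequality of Lemma~\ref{lem:axis}(b) to $\chi U$.
\end{proof}

\section{Main Results}\label{sec:res}

Data $(\bu_0,\vp_0)$ have \emph{finite energy} if $\bu_0\in\bH$, $\vp_0\in H^1$, $|\vp_0|\le1$ and $|\overline{\vp_0}|\le m_0$ for some $m_0<1$. We call such a $\vp_0$ \emph{admissible} if $\vp_0\in H^2_N$ and there is $\xi_0\in L^2$ with $\xi_0\in\beta(\vp_0)$ a.e.\ and $\mu_0:=-\Delta\vp_0+\xi_0-\theta_0\vp_0\in H^1$. The data are \emph{regular} if $\bu_0\in\bV$ and $\vp_0$ is admissible. The energy is
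\[
E=\io\frac\rho2|\bu|^2dx+E_{\rm free},\qquad E_{\rm free}=\io\Big(\frac12|\nabla\vp|^2+\Psi(\vp)\Big)dx .
\]

\begin{definition}[Weak and strong solutions]\label{def}
Let $0<T\le\infty$. A triple $(\bu,\vp,\mu)$ is a \emph{weak solution} on $[0,T)$ if it attains the initial data and the following hold on each $[0,T']$, $T'<T$.
\begin{enumerate}[\rm(i)]
\item $\vp\in L^\infty(H^1)\cap L^2(H^2_N)\cap H^1((H^1)')$, $\mu\in L^2(H^1)$ and $\xi\in L^2(L^2)$. Moreover, \eqref{main}$_4$ holds a.e., and $\langle\pt\vp,g\rangle-(\vp\bu,\nabla g)+(\nabla\mu,\nabla g)=0$ for all $g\in H^1$ and a.e.\ $t$.
\item $\bu\in C_w(\bH)\cap L^2(\bV)$, and for all divergence-free $\by\in C_c^\infty(\Omega\times(0,T'))$,
\[
\int_0^{T'}\big[-(\rho\bu,\pt\by)-(\bu\otimes\bb,\nabla\by)+(2\nu D\bu,D\by)-(\bff,\by)\big]dt=0 .
\]
\item For $s=0$ and for a.e.\ $s>0$, and for all $t\ge s$,
\begin{equation}\label{EI}
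E(t)+\int_s^t\Big(\io2\nu|D\bu|^2dx+\norm{\nabla\mu}^2\Big)dt'\le E(s)+\int_s^t(\bk,\bu)\,dt' .
\end{equation}
\end{enumerate}
It is a \emph{strong solution} on a compact interval $I$ if $\bu\in\XX(I)$, $(\vp,\mu)\in\WW(I)$, and \eqref{main} and the boundary conditions hold a.e.\ for some $p\in L^2(I;H^1)$.
\end{definition}

A strong solution satisfies \eqref{EI} with equality, see \eqref{free} below. Our main result is the following.

\begin{theorem}[Global well-posedness of axisymmetric flows]\label{thm:glob}
Let $\Omega$ be a pipe and assume $(H_1)$--$(H_3)$.
\begin{enumerate}[\rm(i)]
\item For all symmetric regular data there is a symmetric solution which is strong on $[0,T]$ for every $T>0$. Every weak solution with these data, symmetric or not, coincides with it.
\item For all symmetric data of finite energy there is a symmetric weak solution on $[0,\infty)$. Every such solution is strong on all compact subintervals of $(0,\infty)$, and for each $\tau\in(0,1]$,
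\begin{equation}\label{unif}
\sup_{t\ge\tau}\Big(\norm\bu_{\XX([t,t+1])}+\norm{(\vp,\mu)}_{\WW([t,t+1])}\Big)\le C(\tau,E(0),m_0).
\end{equation}
\item Let $(\bu_0,\vp_0)$ be symmetric and regular, and let $T,K>0$. There is $\delta>0$ such that all regular data $(\bu_0',\vp_0')$, symmetric or not, with $\norm{\nabla\bu_0'}+\norm{\nabla\mu_0'}\le K$ and $\norm{\bu_0'-\bu_0}+\norm{\vp_0'-\vp_0}\le\delta$ have a strong solution on $[0,T]$.
\end{enumerate}
\end{theorem}

The uniqueness statement comes from a result which requires no symmetry.

\begin{theorem}[Uniqueness without separation]\label{thm:loc}
Let $\Omega$ be as in Section~\ref{sec:set}, assume $(H_1)$--$(H_3)$, and let the data be regular. Then there is a strong solution on some interval $[0,T_0]$. The time $T_0$ and a bound for the solution in $\XX\times\WW$ depend only on $m_0$ and on an upper bound for $\norm{\nabla\bu_0}+\norm{\nabla\mu_0}$. If a strong solution exists on $[0,T]$, then every weak solution on $[0,T)$ with the same data coincides with it.
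\end{theorem}

For the logarithmic potential in a domain of $\R^3$ the existence part is known \cite{G22}. What is new is that uniqueness holds on the whole interval of existence and for data which may touch $\pm1$.

\begin{remark}
Theorem~\ref{thm:glob}(i) also yields global strong solutions in a closed cylinder $\{r<1,\ 0<x_3<L/2\}$ with a no-slip lateral wall and free-slip lids, gravity included. One reflects the data across $x_3=0$, taking $G$ and $u_3$ odd and the other unknowns even. By uniqueness the solution keeps these parities, and they give the boundary conditions on the lids.
\end{remark}

\begin{remark}
We do not treat swirl, nor no-slip walls which meet the axis. Both are excluded already in the classical theory for one fluid, see \cite{Kang} for the latter. We also claim neither strict separation nor uniqueness for data which merely have finite energy.
\end{remark}

\section{Regularity for the Convective Cahn-Hilliard Equation}\label{sec:CH}

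For a given velocity $\bv$ we consider
\begin{equation}\label{CH}
\pt\vp+\bv\cdot\nabla\vp=\Delta\mu,\qquad\mu=-\Delta\vp+\xi-\theta_0\vp,\qquad\xi\in\beta(\vp),\qquad\vp(0)=\vp_0,
\end{equation}
with Neumann conditions. Weak solutions are understood as in Definition~\ref{def}(i), and they conserve $\overline\vp$. The main estimate of this section is that of \cite{AGGi} and \cite[Theorem 4.1]{AGP}. We include the proof because our domains and potentials are not covered there. For $\lambda>0$ let $\beta_\lambda$ be the Yosida approximation of $\beta$, and let $\beta_0=\beta$.

\begin{lemma}\label{lem:stat}
Let $\lambda\in[0,1]$, $\vp\in H^2_N$, $|\overline\vp|\le m_0<1$ and $\norm\vp\le K$. Let $\xi\in L^2$ with $\xi\in\beta_\lambda(\vp)$ a.e., and assume $\mu=-\Delta\vp+\xi-\theta_0\vp\in H^1$. Then
\begin{equation}\label{stat}
\norm\mu_{H^1}+\norm\xi_6+\norm\vp_{W^{2,6}}\le C(m_0,K)(1+\norm{\nabla\mu}).
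\end{equation}
\end{lemma}

\begin{proof}
Distinguishing whether or not $|\vp|\ge\frac{1+m_0}2$, one finds $\xi(\vp-\overline\vp)\ge c|\xi|-C$ uniformly in $\lambda$, as in \cite{KNP}. Testing with $\vp-\overline\vp$ thus gives $\norm{\nabla\vp}^2+\norm\xi_1\le C(1+\norm{\nabla\mu})$. This bounds $\overline\mu$, and hence $\norm\mu_{H^1}$. If $\lambda>0$, testing with $\xi^5$ gives $\norm\xi_6\le\norm{\mu+\theta_0\vp}_6$. If $\lambda=0$, we test with $\beta_{\lambda'}(\vp)^5$ and let $\lambda'\to0$ to get the same bound on $\{|\vp|<1\}$. On $\{|\vp|=1\}$ we have $\Delta\vp=0$ a.e., so $\xi=\mu+\theta_0\vp$ there. Elliptic regularity completes the proof.
\end{proof}

\begin{theorem}\label{thm:CH}
Let $\bv\in L^2(0,T;\bV)$ and let $\vp_0$ be admissible. Then \eqref{CH} has a unique weak solution, and
\[
\norm{(\vp,\mu)}_{\WW([0,T])}\le C\big(T,m_0,\norm{\nabla\mu_0},\norm\bv_{L^2(0,T;\bV)}\big),
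\]
where $C$ is nondecreasing in its arguments.
\end{theorem}

\begin{proof}
\textbf{Uniqueness.} Let $\vp_1,\vp_2$ be weak solutions with the same mean and with velocities $\bv_1,\bv_2$, and set $\psi=\vp_1-\vp_2$. We test the difference of the equations with $\cN\psi$. Since $\beta$ is monotone, $|\vp_1|\le1$ and $\norm\psi^2\le\norm\psi_*\norm{\nabla\psi}$, we obtain
\begin{equation}\label{CHdiff}
\frac12\ddt\norm\psi_*^2+\norm{\nabla\psi}^2\le\Big(\norm{\bv_1-\bv_2}+C(1+\norm{\bv_2}_3)\norm{\nabla\psi}\Big)\norm\psi_* .
\end{equation}
By Gronwall's lemma $\vp$ is unique, and then so is $\nabla\mu$. For a.e.\ $t$ the function $\vp(t)$ is continuous with mean in $(-1,1)$, so $\{|\vp(t)|<1\}$ is open and nonempty. There $\xi=F'(\vp)$, which determines $\mu$.

\textbf{Existence.} Replace $\beta$ by $\beta_\lambda$, and $\bv$ by smooth divergence-free fields $\bv_\lambda$ with compact support in $\Omega$ and $\bv_\lambda\to\bv$ in $L^2(0,T;\bV)$. Let $\vp_{0,\lambda}\in H^3\cap H^2_N$ solve
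\[
\vp_{0,\lambda}-\Delta\vp_{0,\lambda}+\beta_\lambda(\vp_{0,\lambda})=\mu_0+(1+\theta_0)\vp_0 .
\]
These functions are bounded in $H^2$, and their limit solves the corresponding inclusion, whose only solution is $\vp_0$. Hence $\vp_{0,\lambda}\to\vp_0$ in $H^1$, and the chemical potentials $\mu_0+(1+\theta_0)(\vp_0-\vp_{0,\lambda})$ converge to $\mu_0$ in $H^1$.

We drop the index $\lambda$ from the unknowns and from $\bv$. As $\beta_\lambda$ is Lipschitz and monotone, a Galerkin scheme in Neumann eigenfunctions gives a solution with $\pt\vp\in L^2(0,T;H^1)$; for this one differentiates in time and tests with $\cN\pt\vp$. By the equations, $\mu\in L^2(0,T;H^3)\cap H^1(0,T;(H^1)')$. Testing with $\vp$ gives $\ddt\norm\vp^2\le C\norm\vp^2$, so \eqref{stat} holds uniformly for small $\lambda$. Now
\begin{align*}
\frac12\ddt\norm{\nabla\mu}^2=-\langle\pt\mu,\Delta\mu\rangle
&=-\big(\nabla\pt\vp,\nabla(\pt\vp+\bv\cdot\nabla\vp)\big)\\
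&\quad-\big(\beta_\lambda'(\vp)\pt\vp,\pt\vp+\bv\cdot\nabla\vp\big)-\theta_0(\nabla\pt\vp,\nabla\mu).
\end{align*}
The essential point is that $\beta_\lambda'$ disappears from the convective term:
\[
-\big(\beta_\lambda'(\vp)\pt\vp,\bv\cdot\nabla\vp\big)=-\big(\pt\vp\,\bv,\nabla\beta_\lambda(\vp)\big)=\big(\beta_\lambda(\vp)\bv,\nabla\pt\vp\big).
\]
By \eqref{stat}, $\norm{\beta_\lambda(\vp)\bv}+\norm{\bv\cdot\nabla\vp}_{H^1}\le C\norm{\nabla\bv}(1+\norm{\nabla\mu})$. Since $\beta_\lambda'\ge0$, we arrive at
\[
\ddt\norm{\nabla\mu}^2+\norm{\nabla\pt\vp}^2\le C(1+\norm{\nabla\bv}^2)(1+\norm{\nabla\mu}^2).
\]
Gronwall's lemma, \eqref{stat}, $\overline{\pt\vp}=0$, and elliptic regularity for $\Delta\mu=\pt\vp+\bv\cdot\nabla\vp$ give the asserted bound uniformly in $\lambda$. Along a sequence $\lambda\to0$ the phase fields converge in $C([0,T];C^1(\overline\Omega))$ and the other quantities converge weakly. Maximal monotonicity yields $\xi\in\beta(\vp)$, and in particular $|\vp|\le1$.
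\end{proof}

We note two properties of this solution. By the chain rule for convex functionals \cite[Lemme 3.3]{Bre},
\begin{equation}\label{free}
\ddt E_{\rm free}=(\mu,\pt\vp)=-\norm{\nabla\mu}^2-(\mu\nabla\vp,\bv).
\end{equation}
Furthermore, $\nabla\vp=0$ a.e.\ on $\{|\vp|=1\}$, so $\xi\nabla\vp$ is the $L^2$-limit of the gradients $\beta_\lambda(\vp)\nabla\vp$. Therefore
\begin{equation}\label{cap}
(\mu\nabla\vp,\by)=(\nabla\vp\otimes\nabla\vp,\nabla\by)\qquad\text{for all }\by\in\bV .
\end{equation}

\section{Proof of Theorem \ref{thm:loc}}\label{sec:loc}

\textbf{Step 0. Local existence.} Let $I=[0,T_0]$ with $T_0\le1$, and let $\mathcal B$ be the closed ball of radius $K_0$ in $\XX(I)$. It is convex and compact in $L^2(I;\bV)$. By \eqref{GN}, if $T_0$ is small in terms of $K_0$, all $\bv\in\mathcal B$ have norm at most $1$ in $L^2(I;\bV)$ and in $L^2(I;L^\infty)$. For such $\bv$, Theorem~\ref{thm:CH} gives $(\vp,\mu)$ with a bound in $\WW(I)$ that is independent of $K_0$. Lemma~\ref{lem:stokes}(c) then gives $\bu=\Phi(\bv)\in\XX(I)$ with
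\begin{equation}\label{lin}
\PP\big(\rho\pt\bu+((\rho\bv+\bJ)\cdot\nabla)\bu-\dv(2\nu D\bu)\big)=\PP\bff,\qquad\bu(0)=\bu_0 .
\end{equation}
Its norm is bounded independently of $K_0$. Taking $K_0$ equal to this bound, we have $\Phi(\mathcal B)\subset\mathcal B$.

Let $\bv_n\to\bv$ in $L^2(I;\bV)$. Along a subsequence, $\vp_n$ converges in $C(I;C^1(\overline\Omega))$, $\mu_n$ weakly in $L^2(I;H^3)$, and $\Phi(\bv_n)$ weakly in $\XX(I)$ and strongly in $L^2(I;\bV)$. This allows us to pass to the limit in \eqref{CH} and \eqref{lin}. Both problems are uniquely solvable, so $\Phi$ is continuous. Schauder's theorem gives a fixed point, and by \eqref{mass} it is a strong solution.

The same argument works if $(\vp,\mu)\in\WW$ is kept fixed. It then gives a local solution of \eqref{lin} with $\bv=\bu$, on an interval whose length depends only on bounds for $\norm{\nabla\bu_0}$ and $\norm{(\vp,\mu)}_\WW$.

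\textbf{Step 1. Uniqueness of strong solutions.} Let $(\bu_i,\vp_i,\mu_i)$, $i=1,2$, be strong solutions on $[0,T]$ with the same data, and define $\rho_i,\nu_i,\bb_i,\bff_i$ accordingly. Constants in this step depend on the norms of both solutions. Set
\[
\bw=\bu_1-\bu_2,\qquad\psi=\vp_1-\vp_2,\qquad\bXi=\kappa\nabla\cN\psi,\qquad\mathbf m=\PP(\rho_1\bu_1-\rho_2\bu_2).
\]
Then $\dv\bXi=-(\rho_1-\rho_2)$, $\norm\bXi\le C\norm\psi_*$ and $\norm\bXi_{H^2}\le C\norm{\nabla\psi}$. By \eqref{mass}, the field $\bb_1-\bb_2-\pt\bXi$ is divergence-free and has zero normal trace. Since $\pt\bXi$ and the diffusive fluxes are gradients, it follows that
\begin{equation}\label{flux}
\bb_1-\bb_2=\pt\bXi+\mathbf m .
\end{equation}
We have no Lipschitz estimate for $\pt\bXi$, which contains $\nabla(\mu_1-\mu_2)$. We therefore move it into the unknown and define
\[
\bM=\rho_1\bu_1-\rho_2\bu_2+\dv(\bu_2\otimes\bXi)=\rho_1\bw+(\bXi\cdot\nabla)\bu_2 .
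\]
This may be viewed as a linearized Lagrangian change of variables, cf.\ \cite{DM}. We have $\bM\in L^\infty(0,T;L^2)\cap H^1(0,T;\bV')$ and $\bM(0)=\mathbf0$. Subtract the momentum equations, and use \eqref{flux} and $\bu_2\otimes\pt\bXi=\pt(\bu_2\otimes\bXi)-\pt\bu_2\otimes\bXi$. For all $\by\in\bV$ this gives
\begin{equation}\label{Meq}
\begin{split}
\langle\pt\bM,\by\rangle+(2\nu_1D\bw,D\by)&=\big(\bw\otimes\bb_1+\bu_2\otimes\mathbf m-\pt\bu_2\otimes\bXi,\nabla\by\big)\\
&\quad-\big(2(\nu_1-\nu_2)D\bu_2,D\by\big)+(\bff_1-\bff_2,\by).
\end{split}
\end{equation}
We estimate $\bM$ in a dual norm, as was done for the velocity in \cite{GMT} for equal densities. Let $\bz(t)\in\bV$ solve $(2\nu_1D\bz,D\by)=(\bM,\by)$ for all $\by\in\bV$, and put $N=(\bM,\bz)=\io2\nu_1|D\bz|^2dx$. By Lemma~\ref{lem:stokes}(a), $\bz\in C([0,T];\bV)\cap L^\infty(0,T;H^2)$. If the superscript $+$ denotes evaluation at $t+h$, then
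\[
N^+-N=(\bM^+-\bM,\bz^++\bz)-\big(2(\nu_1^+-\nu_1)D\bz^+,D\bz\big).
\]
Hence $N$ is absolutely continuous, and $\frac12N'=\langle\pt\bM,\bz\rangle-\io\pt\nu_1|D\bz|^2dx$. We take $\by=\bz$ in \eqref{Meq} and observe that
\[
(2\nu_1D\bw,D\bz)=(\bM,\bw)\ge\rho_*\norm\bw^2-\norm{(\bXi\cdot\nabla)\bu_2}\norm\bw .
\]
By \eqref{GN} and $\bu_2\in L^\infty(0,T;\bV)$,
\[
\norm{(\bXi\cdot\nabla)\bu_2}\le C\norm\bXi_\infty\le C\norm\psi_*^{1/4}\norm{\nabla\psi}^{3/4}\le C\norm{\nabla\psi}.
\]
In particular, $\norm\bz_{H^2}+\norm{\mathbf m}\le C(\norm\bw+\norm{\nabla\psi})$. Using also \eqref{cap} and the boundedness of $\nabla\vp_i$, we find
\begin{gather*}
\norm{\bw\otimes\bb_1+\bu_2\otimes\mathbf m-\pt\bu_2\otimes\bXi}\le\norm{\bb_1}_\infty\norm\bw+\norm{\bu_2}_\infty\norm{\mathbf m}+C\norm{\pt\bu_2}\norm{\nabla\psi},\\
\norm{(\nu_1-\nu_2)D\bu_2}\le C\norm{\nabla\psi}\norm{\nabla\bu_2}_3,\qquad|(\bff_1-\bff_2,\bz)|\le C\norm{\nabla\psi}\norm{\nabla\bz},\\
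\Big|\io\pt\nu_1|D\bz|^2dx\Big|\le C\norm{\pt\vp_1}_{H^1}\norm\bz_{H^2}\norm{\nabla\bz}.
\end{gather*}
With $a_0=1+\norm{\bb_1}_\infty+\norm{\bu_2}_{H^2}+\norm{\pt\bu_2}+\norm{\pt\vp_1}_{H^1}\in L^2(0,T)$, we conclude that
\[
\frac12N'+\rho_*\norm\bw^2\le C\norm\psi_*^{1/4}\norm{\nabla\psi}^{3/4}\norm\bw+Ca_0(\norm\bw+\norm{\nabla\psi})N^{1/2}.
\]
Adding \eqref{CHdiff} and using Young's inequality gives
\[
\ddt\big(N+\norm\psi_*^2\big)+\rho_*\norm\bw^2+\norm{\nabla\psi}^2\le Ca_0^2\big(N+\norm\psi_*^2\big).
\]
By Gronwall's lemma $\psi=0$ and $\bw=\mathbf0$, and then $\mu_1=\mu_2$ by Theorem~\ref{thm:CH}.

\textbf{Step 2. From weak to strong solutions.} Consider a weak solution on $[0,T)$. Call $s$ a \emph{regular time} if $(\bu(s),\vp(s))$ are regular data and \eqref{EI} holds starting from $s$. Almost every $s$ is regular.

\begin{lemma}\label{lem:ws}
If $s$ is a regular time, there is $T^*\in(s,T]$ such that the solution is strong on $[s,t]$ for every $t\in(s,T^*)$, and either $T^*=T$ or $\norm{\nabla\bu(t)}$ is unbounded as $t\uparrow T^*$.
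\end{lemma}

\begin{proof}
This is the classical Prodi-Serrin argument with frozen coefficients, cf.\ \cite{AGGi,GHW}. Fix $T'\in(s,T)$. By Theorem~\ref{thm:CH}, $(\vp,\mu)\in\WW([s,T'])$. Let $s'\in[s,T')$ be a regular time. By the end of Step 0 there is $\bv\in\XX(I)$, $I=[s',\min\{s'+\delta,T'\}]$, with
\[
\PP\big(\rho\pt\bv+((\rho\bv+\bJ)\cdot\nabla)\bv-\dv(2\nu D\bv)\big)=\PP\bff,\qquad\bv(s')=\bu(s').
\]
Here $\delta>0$ depends only on bounds for $\norm{\nabla\bu(s')}$ and $\norm{(\vp,\mu)}_{\WW([s,T'])}$. It suffices to show $\bu=\bv$ on $I$, since this can be repeated as long as $\norm{\nabla\bu}$ stays bounded. For $t\in I$ we have
\begin{align*}
\Big[\io\frac\rho2|\bu|^2dx\Big]_{s'}^t&\le\int_{s'}^t\big[(\bff,\bu)-(2\nu D\bu,D\bu)\big]dt',\\
\big[(\rho\bu,\bv)\big]_{s'}^t&=\int_{s'}^t\big[(\rho\pt\bv+(\bb\cdot\nabla)\bv,\bu)-(2\nu D\bu,D\bv)+(\bff,\bv)\big]dt',\\
\Big[\io\frac\rho2|\bv|^2dx\Big]_{s'}^t&=\int_{s'}^t(\rho\pt\bv+(\bb\cdot\nabla)\bv,\bv)\,dt' .
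\end{align*}
The first line follows from \eqref{EI} and \eqref{free}, and the third from \eqref{mass}. The second is the weak formulation with test function $\bv$. This is allowed, after mollifying $\bv$ in time, because $\bu\otimes\bb\in L^{4/3}(I;L^2)$. Combining the three lines with the equation for $\bv$, we get for $\bw=\bu-\bv$
\[
\io\frac\rho2|\bw|^2(t)\,dx+\int_{s'}^t\io2\nu|D\bw|^2dx\,dt'\le-\int_{s'}^t(\rho(\bw\cdot\nabla)\bv,\bw)\,dt'\le C\int_{s'}^t\norm{\nabla\bv}_3\norm\bw\norm{\nabla\bw}\,dt' .
\]
Young's inequality and Gronwall's lemma give $\bw=\mathbf0$.
\end{proof}

Now let a weak solution on $[0,T)$ and a strong solution on $[0,T]$ have the same regular data. Apply Lemma~\ref{lem:ws} with $s=0$. By Step 1 the two solutions agree on $[0,T^*)$. Hence $\norm{\nabla\bu}$ is bounded there, and $T^*=T$. This proves Theorem~\ref{thm:loc}. \qed

\section{Proof of Theorem \ref{thm:glob}}\label{sec:glob}

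In this section $\Omega$ is a pipe, and we use the notation of Section~\ref{sec:axis}. The theorem rests on the following estimate, in which the velocity enters the constant only through the energy norms.

\begin{proposition}\label{prop}
Let $(\bu,\vp,\mu)$ be a symmetric strong solution on $I=[s,t_1]$, where $t_1-s\le2$, and assume
\[
\sup_I\norm\bu+\norm{\nabla\bu}_{L^2(I;L^2)}+\norm{(\vp,\mu)}_{\WW(I)}\le K .
\]
Then
\[
\sup_{t\in I}\,(t-s)^2\norm{\nabla\bu(t)}^2+\int_I(t-s)^2\big(\norm{\pt\bu}^2+\norm\bu_{H^2}^2\big)dt\le C(K).
\]
\end{proposition}

We prove the proposition in Steps 0--3, where constants may depend on $K$, and deduce the theorem in Steps 4--6.

\textbf{Step 0. The vorticity equation.} By \eqref{mass}, the inertial terms equal $\rho(\pt\bu+(\bu\cdot\nabla)\bu)+(\bJ\cdot\nabla)\bu$. Also $\dv(2\nu D\bu)=\nu\Delta\bu+\sum_j\partial_j\nu\,(\partial_j\bu+\nabla u_j)$. Since $\rho$ and $\nu$ are Lipschitz in $x$, we may take the curl in $H^{-1}$ and obtain
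\begin{equation}\label{vort}
\rho\big(\pt\bom+(\bu\cdot\nabla)\bom-(\bom\cdot\nabla)\bu\big)-\nu\Delta\bom=-\nabla\rho\times\pt\bu+\bh,
\end{equation}
where
\begin{align*}
\bh={}&-\nabla\rho\times(\bu\cdot\nabla)\bu-(\bJ\cdot\nabla)\bom-\sum_j\nabla J_j\times\partial_j\bu-\nabla\nu\times\curl\bom+(\nabla\nu\cdot\nabla)\bom\\
&+\sum_j\nabla\partial_j\nu\times(\partial_j\bu+\nabla u_j)+\nabla\mu\times\nabla\vp+\gamma'(\vp)G\,\nabla\vp\times\be_3 .
\end{align*}
As $|\nabla\vp|\le C$, we have the pointwise bound
\begin{equation}\label{h}
|\bh|\le C(1+|\nabla\mu|)(1+|\nabla\bom|)+C\big(1+|\bu|+|\nabla^2\mu|+|\nabla^2\vp|\big)|\nabla\bu| .
\end{equation}

\textbf{Step 1. Regularity near the axis.} To justify the computations below we show that, for every $s'\in(s,t_1)$,
\begin{equation}\label{qual}
\bom\in H^1(s',t_1;L^2(Z_{3R}))\cap L^2(s',t_1;H^2(Z_{3R})).
\end{equation}
No quantitative bound from this step will be used. Write \eqref{vort} as $\pt\bom-\frac\nu\rho\Delta\bom=\bg$. By \eqref{h}, for $3R\le\ell\le4R$,
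\[
\norm\bg_{L^2(Z_\ell)}\le C(1+\norm{\pt\bu})+\alpha\norm\bu_{H^2(Z_\ell)},\quad\alpha=C\big(1+\norm\bu_\infty+\norm{\nabla\bu}_3+\norm{\nabla\mu}_\infty+\norm{\nabla^2\mu}_3\big).
\]
By \eqref{GN}, $\alpha\in L^{8/3}(I)$. Suppose that $\bu\in L^p(s_0,t_1;H^2(Z_\ell))$ for some $s_0\ge s$, $\ell\in(3R,4R]$ and $p\in\{2,\frac83,4,8\}$. This is true for $p=2$, $s_0=s$ and $\ell=4R$. Then $\bg\in L^{p_1}(s_0,t_1;L^2(Z_\ell))$ with $\frac1{p_1}=\frac1p+\frac38$, and $1<p_1\le2$.

Let $\zeta(t,r)$ be a smooth cut-off function which vanishes for $t$ near $s_0$ and for $r$ near or above $\ell$. Then $\zeta\bom$ solves the same equation in $Z_{4R}$, with zero initial and boundary values and with right-hand side in $L^{p_1}(L^2)$. The Dirichlet operator $-\frac\nu\rho\Delta$ is self-adjoint for the weight $\rho/\nu$. So (MR) gives a solution $\widetilde\bom\in W^{1,p_1}(L^2)\cap L^{p_1}(H^2)$ of this problem. Duhamel's formula for the heat semigroup yields
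\[
\norm{\widetilde\bom(t)}_{H^1}\le C\int_{s_0}^t(t-t')^{-1/2}\norm{(\pt-\Delta)\widetilde\bom(t')}\,dt' .
\]
If $p_1<2$, the Hardy-Littlewood-Sobolev inequality then gives $\widetilde\bom\in L^{p_2}(H^1_0)$ with $\frac1{p_2}=\frac1{p_1}-\frac12=\frac1p-\frac18$. In all cases the difference $\widetilde\bom-\zeta\bom$ belongs to $L^2(H_0^1)\cap H^1(H^{-1})$ and solves the homogeneous problem. It vanishes by the energy estimate, because $\nu/\rho$ is Lipschitz in $x$.

If $p<8$, interior regularity for $-\Delta\bu=\curl\bom$ now shows that our supposition holds for $p_2$, with any slightly larger $s_0$ and slightly smaller $\ell$. Thus we pass from $p=2$ to $\frac83$, $4$ and $8$. For $p=8$ we have $p_1=2$, and \eqref{qual} follows. By \eqref{point},
\begin{equation}\label{qreg}
q\in C([s',t_1];L^2(Z_{3R}))\cap L^2(s',t_1;H^1(Z_{3R})),
\end{equation}
and $\pt q$ is square integrable in $(Z_{3R}\setminus Z_\eps)\times(s',t_1)$ for each $\eps>0$.

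\textbf{Step 2. The estimate for $\omega/r$.} On $[s',t_1]$ we set
\[
Y=\norm{\nabla\bu}^2+\norm{\chi q}^2,\qquad\cD=\norm\bu_{H^2}^2+\norm{\chi\nabla q}^2,\qquad a=1+\norm{\nabla\bu}^2+\norm\mu_{H^3}^2+\norm{\pt\vp}_{H^1}^2 .
\]
Then $\int_Ia\,dt\le C$, and $Y+\norm{\chi q}_{H^1}^2\le C\cD$ by \eqref{point}. For symmetric fields,
\[
(\bu\cdot\nabla)\bom-(\bom\cdot\nabla)\bu=r(\bu\cdot\nabla q)\,\be_\vartheta,\qquad\Delta\bom=r(\cL q)\,\be_\vartheta .
\]
Let $\sigma=\rho/\nu$, regarded as a function of $\vp$. The $\be_\vartheta$-component of \eqref{vort}, divided by $\nu r$, is
\[
\sigma(\pt q+\bu\cdot\nabla q)-\cL q=\frac1{\nu r}\big(\partial_r\rho\,\pt u_3-\partial_3\rho\,\pt u_r+\bh\cdot\be_\vartheta\big).
\]
We test with $\eta_\eps\chi^2q$ and use $\pt\sigma+\bu\cdot\nabla\sigma=\sigma'(\vp)\Delta\mu$. The result is
\begin{equation}\label{qid}
\frac12\ddt\io\sigma\eta_\eps\chi^2q^2dx-\langle\cL q,\eta_\eps\chi^2q\rangle=I_1+I_2+I_3+I_4,
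\end{equation}
where
\begin{align*}
I_1&=\io\eta_\eps\Big(\frac12\sigma'(\vp)\Delta\mu\,\chi^2+\sigma u_r\chi\chi'\Big)q^2dx,&
I_2&=\frac12\io\sigma u_r\eta_\eps'\,q^2dx,\\
I_3&=\io\frac{\partial_r\rho\,\pt u_3-\partial_3\rho\,\pt u_r}{\nu r}\,\eta_\eps\chi^2q\,dx,&
I_4&=\io\frac{\bh\cdot\be_\vartheta}{\nu r}\,\eta_\eps\chi^2q\,dx .
\end{align*}
On the support of $\chi'$ we have $|q|\le|\omega|/R$. Hence
\[
|I_1|\le C\big(\norm{\Delta\mu}_6\norm{\chi q}+\norm\bu_6\norm\omega\big)\norm{\chi q}_3\le C(aY\cD)^{1/2}.
\]
Next, $|I_2|\le C\int_{Z_{2\eps}}|U|q^2dx$. This tends to zero in $L^1(s',t_1)$ as $\eps\to0$, because $U\in L^2(I;L^6)$ and \eqref{qreg} holds.

The term $I_3$ contains $\pt\bu/r$, which we do not control. In its first part we use $|\partial_r\rho|/r\le|\nabla^2\rho|$. In its second part we use that $\pt\bu\in\bH$, through Lemma~\ref{lem:axis}(d). Since $\eta_\eps$ does not depend on $x_3$, we get, uniformly in $\eps$,
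\[
|I_3|\le C\norm{\pt\bu}\Big(\norm{\nabla^2\rho}_3\norm{\chi q}_6+\big\lVert\partial_3\big(\nu^{-1}\partial_3\rho\,\chi^2q\big)\big\rVert\Big)\le C\norm{\pt\bu}\,\cD^{1/2}.
\]
Here we used the bound on $\vp$ in $W^{2,6}$. Finally, \eqref{h} and \eqref{point} give
\begin{align*}
|I_4|&\le C(1+\norm{\nabla\mu}_\infty)\Big(\norm{\chi/r}_{3/2}\norm{\chi q}_3+\io\frac{(\chi q)^2}r\,dx+\norm{\chi q}\norm{\chi\nabla q}\Big)\\
&\quad+C\big(1+\norm\bu_6+\norm{\nabla^2\mu}_6+\norm{\nabla^2\vp}_6\big)\norm{\chi r^{-1}\nabla\bu}_{3/2}\norm{\chi q}_6\\
&\le C\big(a(1+Y)\cD\big)^{1/2},
\end{align*}
by Lemma~\ref{lem:axis}(b) and Lemma~\ref{lem:key}. We insert these bounds and Lemma~\ref{lem:axis}(c) into \eqref{qid}, note that $\int_{Z_{2R}\setminus Z_R}q^2dx\le CY$, and let $\eps\to0$. After Young's inequality we obtain, in the sense of distributions in time,
\begin{equation}\label{qest}
\ddt\io\sigma\chi^2q^2dx+\norm{\chi\nabla q}^2\le\frac14\cD+C_1\norm{\pt\bu}^2+Ca(1+Y).
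\end{equation}

\textbf{Step 3. The enstrophy estimate and the closure.} Since
\[
\rho(\bu\cdot\nabla)\bu=\rho\,\bom\times\bu-\tfrac12|\bu|^2\nabla\rho+\nabla\big(\tfrac12\rho|\bu|^2\big),
\]
we can apply \eqref{H1} with $\bg=\bff-(\bJ\cdot\nabla)\bu+\frac12|\bu|^2\nabla\rho-\rho\,\bom\times\bu$. We have $\norm\bff\le C$, $\norm{(\bJ\cdot\nabla)\bu}^2\le CaY$ and $\norm\bu_4^4\le C\norm\bu\norm{\nabla\bu}^3\le CaY$. For the remaining term we write
\[
|\bu|^2\omega^2=(r^{1/4}|\bu|)^2\,(r^{1/4}\omega)\,\Big(r^{1/4}\chi q+\frac{1-\chi}r\,r^{1/4}\omega\Big).
\]
Lemma~\ref{lem:axis}(a), applied to $|\bu|$, $\omega$ and $\chi q$, gives
\[
\norm{\bom\times\bu}^2\le C\norm{r^{1/4}\bu}_4^2\,\norm{r^{1/4}\omega}_4\big(\norm{r^{1/4}\chi q}_4+\norm{r^{1/4}\omega}_4\big)\le C\norm\bu\norm{\nabla\bu}(Y\cD)^{1/2}.
\]
This has the same form as the estimate of the convective term in two dimensions. Consequently,
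\begin{equation}\label{uest}
\ddt\io\nu|D\bu|^2dx+c_0\big(\norm{\pt\bu}^2+\norm\bu_{H^2}^2\big)\le Ca(1+Y)+C(aY\cD)^{1/2}.
\end{equation}
Let $\Lambda=(C_1+1)/c_0$ and
\[
\cF=\Lambda\io\nu|D\bu|^2dx+\io\sigma\chi^2q^2dx .
\]
This function is continuous on $[s',t_1]$ and comparable to $Y$. Adding $\Lambda$ times \eqref{uest} to \eqref{qest} and using Young's inequality, we reach the linear inequality
\begin{equation}\label{closed}
\ddt\cF+\norm{\pt\bu}^2+\frac12\cD\le Ca(1+\cF).
\end{equation}
It remains to remove the dependence on $\cF(s')$. The last inequality in Lemma~\ref{lem:axis}(b) gives $\norm{\chi q}^2\le\norm\omega\norm{\nabla(\chi q)}$, so $\cF\le C\norm{\nabla\bu}\cD^{1/2}$. Therefore $2(t-s')\cF\le\frac14(t-s')^2\cD+Ca$. Multiplying \eqref{closed} by $(t-s')^2$, we find
\[
\ddt\big[(t-s')^2\cF\big]+(t-s')^2\Big(\norm{\pt\bu}^2+\frac14\cD\Big)\le Ca\big(1+(t-s')^2\cF\big).
\]
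Gronwall's lemma and the limit $s'\downarrow s$ prove Proposition~\ref{prop}.

\textbf{Step 4. Global strong solutions.} As $\bk$ is bounded, \eqref{EI} implies
\begin{equation}\label{en}
E(t)+c\int_s^t\big(\norm{\nabla\bu}^2+\norm{\nabla\mu}^2\big)dt'\le E(s)+C(t-s),
\end{equation}
and $E$ is bounded from below. Let the data be symmetric and regular, and let $[0,T^*)$ be the maximal interval of the strong solution from Theorem~\ref{thm:loc}. The system is invariant under $O(2)$, so by uniqueness this solution is symmetric. Suppose $T^*<\infty$. By \eqref{en} and Theorem~\ref{thm:CH}, the hypothesis of Proposition~\ref{prop} holds with one constant $K$ on all short compact subintervals of $[0,T^*)$. Hence $\norm{\nabla\bu}+\norm{\nabla\mu}$ is essentially bounded near $T^*$. Restarting with Theorem~\ref{thm:loc} from a regular time close to $T^*$, we extend the solution beyond $T^*$, a contradiction. Together with the uniqueness part of Theorem~\ref{thm:loc}, this proves (i).

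\textbf{Step 5. Weak solutions.} Let $(\bu,\vp,\mu)$ be a symmetric weak solution on $[0,\infty)$ and let $s$ be a regular time. The argument of Step 4 shows that $\norm{\nabla\bu}$ cannot blow up in finite time, so $T^*=\infty$ in Lemma~\ref{lem:ws}. Since $s$ can be arbitrarily small, the solution is strong for $t>0$ and satisfies the energy equality there. By Lemma~\ref{lem:stat}, $E\le C(1+\norm{\nabla\bu}^2+\norm{\nabla\mu}^2)$, whence $E'+cE\le C$. Thus $E$ is bounded on $[0,\infty)$ in terms of $E(0)$ and $m_0$. By \eqref{en}, so is the dissipation on each interval of length $2$. Given $t\ge\tau$, we can therefore choose a regular time $s\in(t-\tau,t-\frac\tau2)$ with $\norm{\nabla\mu(s)}^2\le C/\tau$. Theorem~\ref{thm:CH} and Proposition~\ref{prop} on $[s,t+1]$ give \eqref{unif}.

For existence, choose symmetric $\bu_{0,n}\in\bV$ with $\bu_{0,n}\to\bu_0$ in $\bH$, and let $\vp_{0,n}$ be the minimizer of
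\[
\vp\mapsto\frac n2\norm{\vp-\vp_0}^2+\io\Big(\frac12|\nabla\vp|^2+F(\vp)\Big)dx .
\]
It is unique, hence symmetric. It belongs to $H^2_N$ and solves $-\Delta\vp_{0,n}+\xi_{0,n}=n(\vp_0-\vp_{0,n})\in H^1$ with $\xi_{0,n}\in\beta(\vp_{0,n})$. Comparison with $\vp_0$ shows that $\vp_{0,n}\to\vp_0$ in $H^1$. So $\vp_{0,n}$ is admissible for large $n$, and the initial energies converge. The solutions from (i) satisfy \eqref{unif} uniformly in $n$. As in Step 0 of Section~\ref{sec:loc}, a subsequence converges to a symmetric triple which is a strong solution on all compact subintervals of $(0,\infty)$.

The integrability up to $t=0$ required in Definition~\ref{def} follows from \eqref{en}, Lemma~\ref{lem:stat} and $\norm{\pt\vp_n}_*\le\norm{\bu_n}+\norm{\nabla\mu_n}$. In particular, $\vp\in C([0,\infty);L^2)$ and $\vp(0)=\vp_0$. The same bounds give
\[
\big|\big((\rho_n\bu_n)(t)-(\rho_n\bu_n)(0),\by\big)\big|\le C_\by\,t^{1/2}\qquad(t\le1)
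\]
for every divergence-free $\by\in C_c^\infty(\Omega)$. Hence any weak limit point $\widetilde\bu\in\bH$ of $\bu(t)$ as $t\to0$ satisfies $\PP(\rho(0)(\widetilde\bu-\bu_0))=\mathbf0$, that is, $\widetilde\bu=\bu_0$. Finally, \eqref{EI} with $s=0$ follows by lower semicontinuity. This proves (ii).

\textbf{Step 6. Perturbations without symmetry.} Let $(\bu_{0,n},\vp_{0,n})$ be regular data that satisfy the bound $K$ and converge to $(\bu_0,\vp_0)$ in $L^2\times L^2$. It suffices to show that, along a subsequence, the strong solutions exist on $[0,T]$. For large $n$ the means stay away from $\pm1$, and the initial energies are bounded by Lemma~\ref{lem:stat}. By \eqref{en} and Theorem~\ref{thm:CH}, we have $\norm{\nabla\mu_n}\le K_1$ for a.e.\ $t\le T$ in the interval of existence. Let $\bu$ be the velocity from (i), and let $T_0$ be the time in Theorem~\ref{thm:loc} for the bound $K+K_1+1+\sup_{[0,T]}\norm{\nabla\bu}$.

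Suppose that a subsequence exists on $[0,t_*]$ and is bounded in $\XX\times\WW$, where $T_0\le t_*<T$. If $T_0<T$, this is true for $t_*=T_0$. By compactness and uniqueness, $\bu_n\to\bu$ in $L^2(0,t_*;\bV)$. After passing to a further subsequence, there is $t\in(t_*-\frac12T_0,t_*)$ which is regular for all $n$, with $\norm{\nabla\mu_n(t)}\le K_1$ and $\bu_n(t)\to\bu(t)$ in $\bV$. Restarting at $t$, we see that the supposition holds with $t_*+\frac12T_0$ in place of $t_*$. Finitely many steps reach $T$. This proves (iii) and completes the proof of Theorem~\ref{thm:glob}. \qed

\begin{thebibliography}{99}
\bibitem{ADG} H.~Abels, D.~Depner, and H.~Garcke. Existence of weak solutions for a diffuse interface model for two-phase flows of incompressible fluids with different densities. \emph{J. Math. Fluid Mech.}, 15:453--480, 2013.
\bibitem{AGGi} H.~Abels, H.~Garcke, and A.~Giorgini. Global regularity and asymptotic stabilization for the incompressible Navier-Stokes-Cahn-Hilliard model with unmatched densities. \emph{Math. Ann.}, 389:1267--1321, 2024.
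\bibitem{AGGr} H.~Abels, H.~Garcke, and G.~Gr\"un. Thermodynamically consistent, frame indifferent diffuse interface models for incompressible two-phase flows with different densities. \emph{Math. Models Methods Appl. Sci.}, 22:1150013, 2012.
\bibitem{AGP} H.~Abels, H.~Garcke, and A.~Poiatti. Diffuse interface model for two-phase flows on evolving surfaces with different densities: global well-posedness. arXiv preprint, 2024; published in \emph{Calc. Var. Partial Differential Equations}.
\bibitem{AW} H.~Abels and J.~Weber. Local well-posedness of a quasi-incompressible two-phase flow. \emph{J. Evol. Equ.}, 21:3477--3502, 2021.
\bibitem{AZ} H.~Abidi and P.~Zhang. Global smooth axisymmetric solutions of 3-D inhomogeneous incompressible Navier-Stokes system. \emph{Calc. Var. Partial Differential Equations}, 54:3251--3276, 2015.
\bibitem{Bre} H.~Br\'ezis. \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}. North-Holland, 1973.
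\bibitem{CFZ} H.~Chen, D.~Fang, and T.~Zhang. Global axisymmetric solutions of 3D inhomogeneous incompressible Navier-Stokes systems with nonzero swirl. arXiv:1512.01051, 2015.
\bibitem{DM} R.~Danchin and P.~B. Mucha. A Lagrangian approach for the incompressible Navier-Stokes equations with variable density. \emph{Comm. Pure Appl. Math.}, 65:1458--1480, 2012.
\bibitem{dS} L.~de Simon. Un'applicazione della teoria degli integrali singolari allo studio delle equazioni differenziali lineari astratte del primo ordine. \emph{Rend. Sem. Mat. Univ. Padova}, 34:205--223, 1964.
\bibitem{GLW} H.~Garcke, M.~Lv, and H.~Wu. On a thermodynamically consistent diffuse interface model for incompressible two-phase flows with unmatched densities: energy equality and Lyapunov stability. arXiv:2603.26020, 2026.
\bibitem{G21} A.~Giorgini. Well-posedness of the two-dimensional Abels-Garcke-Gr\"un model for two-phase flows with unmatched densities. \emph{Calc. Var. Partial Differential Equations}, 60:100, 2021.
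\bibitem{G22} A.~Giorgini. Existence and stability of strong solutions to the Abels-Garcke-Gr\"un model in three dimensions. \emph{Interfaces Free Bound.}, 24:565--608, 2022.
\bibitem{GHW} A.~Giorgini, J.~He, and H.~Wu. On a thermodynamically consistent diffuse-interface model for incompressible two-phase flows with chemotaxis and mass transport. arXiv:2512.22585, 2025.
\bibitem{GMT} A.~Giorgini, A.~Miranville, and R.~Temam. Uniqueness and regularity for the Navier-Stokes-Cahn-Hilliard system. \emph{SIAM J. Math. Anal.}, 51:2535--2574, 2019.
\bibitem{HLL} T.~Y. Hou, Z.~Lei, and C.~Li. Global regularity of the 3D axi-symmetric Navier-Stokes equations with anisotropic data. \emph{Comm. Partial Differential Equations}, 33:1622--1637, 2008.
\bibitem{JLW} F.~Jiang, M.~Lv, and H.~Wu. On the Abels-Garcke-Gr\"un model for incompressible two-phase flows with unmatched densities: phase separation and Rayleigh-Taylor instability. arXiv:2611.12298, 2026.
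\bibitem{Kang} K.~Kang. Regularity of axially symmetric flows in a half-space in three dimensions. \emph{SIAM J. Math. Anal.}, 35:1636--1643, 2004.
\bibitem{KNP} N.~Kenmochi, M.~Niezg\'odka, and I.~Paw{\l}ow. Subdifferential operator approach to the Cahn-Hilliard equation with constraint. \emph{J. Differential Equations}, 117:320--356, 1995.
\bibitem{Lad} O.~A. Ladyzhenskaya. Unique global solvability of the three-dimensional Cauchy problem for the Navier-Stokes equations in the presence of axial symmetry. \emph{Zap. Nauchn. Sem. LOMI}, 7:155--177, 1968.
\bibitem{LMNP} S.~Leonardi, J.~M\'alek, J.~Ne\v{c}as, and M.~Pokorn\'y. On axially symmetric flows in $\R^3$. \emph{Z. Anal. Anwendungen}, 18:639--649, 1999.
\bibitem{MZ} C.~Miao and X.~Zheng. On the global well-posedness for the Boussinesq system with horizontal dissipation. \emph{Comm. Math. Phys.}, 321:33--67, 2013.
\bibitem{PS} J.~Pr\"uss and R.~Schnaubelt. Solvability and maximal regularity of parabolic evolution equations with coefficients continuous in time. \emph{J. Math. Anal. Appl.}, 256:405--430, 2001.
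\bibitem{Sohr} H.~Sohr. \emph{The Navier-Stokes Equations. An Elementary Functional Analytic Approach}. Birkh\"auser, 2001.
\bibitem{UY} M.~R. Ukhovskii and V.~I. Yudovich. Axially symmetric flows of ideal and viscous fluids filling the whole space. \emph{J. Appl. Math. Mech.}, 32:52--61, 1968.
\bibitem{XZL} X.~Xu, L.~Zhao, and C.~Liu. Axisymmetric solutions to coupled Navier-Stokes/Allen-Cahn equations. \emph{SIAM J. Math. Anal.}, 41:2246--2282, 2010.
\end{thebibliography}
\end{document}
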